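# A short proof of the Dinh–Sibony theorem on regular birational maps of $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a regular birational map of $\mathbb P^k$, Dinh and Sibony proved convergence to the Green currents, extremality of these currents, and mixing of the equilibrium measure. We give a short proof of the whole theorem from classical pluripotential theory. Convergence and extremality follow from one estimate, in which a truncation of the test function removes the singularities of the map. Mixing, with the best known exponential rate, follows from the same Green formula.

## 1. Introduction

Let $dd^c=\frac i\pi\partial\bar\partial$ and let $\omega=dd^c\log|z|$ be the Fubini–Study form. For a real $(p,p)$-current $X$ on $\mathbb P^k$ put $M(X)=\langle X,\omega^{k-p}\rangle$. If $X$ is positive, this is its mass $\|X\|$. "Algebraic set" means proper algebraic subset. "Positive" means strongly positive, but the proof is unchanged if $T$, $S$ and $T_+^p-S$ in the theorem are only weakly positive.

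Let $f$ be a birational map of $\mathbb P^k$ of degree $d\ge2$. Let $\delta$ be the degree of $f^{-1}$, and $I^\pm$ the indeterminacy set of $f^{\pm1}$. The map is *regular* if there are an integer $1\le s\le k-1$ and open sets $U^\pm,V^\pm$ such that:

- $\overline{V^\pm}\cap\overline{U^\pm}=\emptyset$, $\ \overline{V^\pm}\subset U^\mp$ and $I^\pm\subset V^\pm$;
- there are smooth positive closed forms $\Theta^+,\Theta^-$, of bidegrees $(k-s,k-s)$ and $(s,s)$, with $\Theta^\pm$ supported off $\overline{V^\pm}$ and strictly positive on $\overline{U^\pm}$;
- $f^{\pm1}(\mathbb P^k\setminus V^\pm)\subset U^\pm$.

Let $U^\pm_\infty$ be the set of points at which some $f^{\pm n}$, $n\ge0$, is holomorphic with value in $U^\pm$. Let $T_\pm$ be the Green $(1,1)$-current of $f^{\pm1}$. Its powers, the pull-back of currents and the classes $\mathrm{PC}_p$ are recalled in §3.

**Theorem** ([DS05, Theorem 1.2]). *Let $f$ be regular, $1\le p\le s$ and $1\le q\le k-s$.*

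1. *If $T\in\mathrm{PC}_p(V^+)$ has mass $1$, then $d^{-pn}(f^n)^*T\to T_+^p$ in $U_\infty^+$. If $T\in\mathrm{PC}_q(V^-)$ has mass $1$, then $\delta^{-qn}(f^{-n})^*T\to T_-^q$ in $U^-_\infty$.*
2. *If $S$ is a positive closed current with $S\le T_+^p$ on $\mathbb P^k$, then $S=\|S\|\,T_+^p$ in $U^+_\infty$. The same holds for $T_-^q$ in $U_\infty^-$.*
3. *The measure $\mu=T_+^s\wedge T_-^{k-s}$ is an invariant, mixing probability measure supported in $U^+\cap U^-$.*

### Earlier proofs

The main difficulty is that $f^n$ turns smooth test forms into singular ones. Dinh and Sibony [DS05] therefore develop a calculus that pairs singular currents with singular test forms (their Proposition 2.5, Lemma 2.6 and Proposition 3.5). They then solve an infinite sequence of $dd^c$-equations. For the passage from extremality to mixing they refer to other papers. Guedj [G] independently proved extremality for weakly regular polynomial automorphisms.

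Later treatments use the theory of super-potentials [DS09].

- De Thélin and Vigny [DV] prove extremality for $p=s$, and mixing, for a larger class of maps.
- Ahn [A20] proves convergence on all of $\mathbb P^k$ for currents with locally Hölder super-potentials.
- Vigny [V], extending Dinh [D], proves that regular maps mix at rate $d^{-sN/k}$ on $C^2$ observables. He uses Hartogs convergence, special cut-off functions and Cauchy–Schwarz estimates.

These papers go beyond the theorem in directions that we do not pursue.

### What is new

The contribution is the proof, which has three simplifications.

- **Truncation replaces the singular calculus.** We test only against forms $\varphi\Omega$ with $\Omega$ closed. We replace $\varphi$ by $\max(\varphi+tu,0)$, where $u$ is $\omega$-plurisubharmonic ($\omega$-psh) with poles where $f^n$ is not biholomorphic. The test form then stays continuous under $f^n$, and the lower bound for $dd^c\varphi$ changes only by $t\omega$.
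- **One estimate gives both 1 and 2.** Proposition 3 is uniform over all closed currents $0\le S\le T$. It also shows that pull-backs lose no mass, and it gives the speed $d^{-n}$ in $U^+$. No sequence of $dd^c$-equations is solved.
- **Mixing needs no cut-offs or gradient estimates.** We push one inequality forward by a holomorphic map and regularize afterwards. This recovers Vigny's rate.

Several ingredients are borrowed. A positive Green form for the diagonal is due to Bost, Gillet and Soulé [BGS] and is used in [DS05]; we construct one by the classical join. Our tame currents are essentially those with locally bounded super-potentials [A18]. Passing from $T$ to $S\le T$ by positivity is the idea of the domination principle [DS05, DS09, DNV]. Applying the Green form to a tensor product to prove mixing is Vigny's idea [V]. No result of these papers is assumed.

### Classical tools

Besides basic Hodge theory, we use the following facts. For the first two see [Dem, Ch. III].

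**(SE)** *Skoda–El Mir.* Let $H$ be an algebraic set. The extension by zero of a positive closed current of finite mass on $\mathbb P^k\setminus H$ is closed. Hence $\mathbf 1_HR$ is closed whenever $R$ is positive and closed.

**(BT)** *Bedford–Taylor.* For continuous psh functions $u_i$ and a positive closed current $R$, the product $dd^cu_1\wedge\dots\wedge dd^cu_j\wedge R$ is positive, closed and weakly continuous in $R$. For $R=1$ it has no mass on proper analytic subsets.

**(L)** *Levine's formula* [L]. Let $D=\{\ell=0\}\subset\mathbb P^N$, where $\ell:\mathbb C^{N+1}\to\mathbb C^r$ is an orthogonal projection. Put $\lambda=\log(|\ell(z)|/|z|)\le0$. The positive form
$$\Lambda=-\lambda\sum_{j=0}^{r-1}(\omega+dd^c\lambda)^j\wedge\omega^{r-1-j}$$
is integrable, is smooth off $D$, and satisfies $dd^c\Lambda=\omega^r-[D]$.

We regularize currents by $X^\varepsilon=\int\sigma^*X\,d\rho_\varepsilon(\sigma)$. Here the $\rho_\varepsilon$ are smooth probability measures on the unitary group $\mathrm U(k+1)$, invariant under inversion, with supports shrinking to the identity. The form $X^\varepsilon$ is smooth, is supported near $\operatorname{supp}X$, and tends to $X$. Regularization commutes with $d$ and $d^c$, and preserves positivity and $M$.

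## 2. Green's formula

Let $\pi_1,\pi_2$ be the projections of $\mathbb P^k\times\mathbb P^k$ and $\Delta$ its diagonal. Write $X\otimes Y=\pi_1^*X\wedge\pi_2^*Y$.

**Lemma 1.** *There is a positive current $G$ on $\mathbb P^k\times\mathbb P^k$, smooth off $\Delta$, with*
$$dd^cG=\sum_{j=0}^k\omega^j\otimes\omega^{k-j}-[\Delta].$$
*It is invariant under exchange of the factors and under the diagonal action of $\mathrm U(k+1)$. If $\Omega$ is a smooth form, so is $G\Omega:=(\pi_1)_*(G\wedge\pi_2^*\Omega)$.*

*Proof.* Use coordinates $[z:w]$ on $\mathbb P^{2k+1}$, and let $\Lambda$ be the Levine form of $D=\{z=w\}$. Blow up the subspaces $\{z=0\}$ and $\{w=0\}$, which miss $D$. Then $\Pi:[z:w]\mapsto([z],[w])$ becomes a $\mathbb P^1$-bundle, and it maps $D$ isomorphically onto $\Delta$. Put $G=\Pi_*\Lambda$. This current is positive, is smooth off $\Delta$, and has the stated symmetries.

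By (L), $dd^cG=\Pi_*(\omega^{k+1})-[\Delta]$. The smooth form $\Pi_*(\omega^{k+1})$ is invariant under $\mathrm U(k+1)^2$, so it is harmonic, like every invariant form on a compact symmetric space. Being cohomologous to $[\Delta]$, it equals $\sum\omega^j\otimes\omega^{k-j}$.

The operator $\Omega\mapsto G\Omega$ commutes with Lie derivatives along infinitesimal unitary transformations. So all iterated derivatives of $G\Omega$ along these vector fields have measure coefficients. These fields span every tangent space, so $G\Omega$ is smooth. ∎

For a $(p,p)$-current $X$ and a smooth $(k-p+1,k-p+1)$-form $\Omega$, put
$$E(X,\Omega)=\langle X,G\Omega\rangle .$$
This is nonnegative when $X$ and $\Omega$ are positive. The symmetries of $G$ give, for $\Omega\ge0$,
$$E(X^\varepsilon,\Omega)=E(X,\Omega^\varepsilon),\qquad \|G\Omega\|=\langle\Omega,G\omega^p\rangle\le C\|\Omega\|.\tag{1}$$
For smooth forms $X,Y$ of bidegrees $(p,p)$ and $(k-p,k-p)$, Lemma 1 says that
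$$\langle X,Y\rangle=M(X)M(Y)-\langle G,dd^c(X\otimes Y)\rangle.\tag{2}$$
If $X$ is any closed current and $Y$ is smooth, applying this to $X^\varepsilon$ and letting $\varepsilon\to0$ gives
$$\langle X,Y\rangle=M(X)M(Y)-E(X,dd^cY).\tag{3}$$
Finally, for closed $\Omega$, Lemma 1 gives
$$dd^c(G\Omega)=M(\Omega)\,\omega^{k-p+1}-\Omega.\tag{4}$$

## 3. The objects in the theorem

The map $f^{-1}$ is regular, with $k-s$ in place of $s$. So in §§3–4 we treat only $f$, and drop the superscript $+$ from $U,V,\Theta,U_\infty$.

Put $W=\mathbb P^k\setminus\overline V$, which contains $\overline U$. Every $f^n$ with $n\ge1$ is holomorphic on $W$ and maps it into the compact set $f(\mathbb P^k\setminus V)\subset U$.

Normalize $\|\Theta^\pm\|=1$. For $0\le j\le s$, the form $\Theta_j=\Theta\wedge\omega^{s-j}$ is supported in $W$ and cohomologous to $\omega^{k-j}$. Hence, using (SE), every positive closed $(j,j)$-current $R$ and every algebraic set $H$ satisfy
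$$\|R\|=\langle R,\Theta_j\rangle,\qquad\|\mathbf 1_HR\|=\int_HR\wedge\Theta_j.\tag{5}$$
Also, each of the two forms $\pm(\omega^{k-j}-\Theta_j)$ is $dd^c$ of a smooth *positive* form: apply the $dd^c$-lemma and add a large multiple of $\omega^{k-j-1}$.

**The Green current** [S]. Lift $f$ to a homogeneous polynomial map $F$ of degree $d$ with $|F(z)|\le|z|^d$. The $\omega$-psh functions
$$g_n=d^{-n}\log|F^n(z)|-\log|z|\le0$$
decrease. On $W$ they are smooth, and $g_{n+1}-g_n=d^{-n}g_1\circ f^n=O(d^{-n})$. So $g=\lim g_n$ is $\omega$-psh on $\mathbb P^k$, and bounded and continuous on $W$. The Green current is $T_+=\omega+dd^cg$. By construction $f^*T_+=d\,T_+$ off $I^+$.

Let $\Omega$ be a positive closed current of bidimension $(j,j)$ supported in $W$. For $n\ge1$, its direct image under the holomorphic map $f^n|_W$ is positive and closed. By Stokes' theorem,
$$\operatorname{supp}f^n_*\Omega\subset U,\qquad\|f^n_*\Omega\|=d^{jn}\langle\Omega,(\omega+dd^cg_n)^j\rangle=d^{jn}\|\Omega\|.\tag{6}$$

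**Its powers.** We recall the usual integrability argument (compare [DS05, §2]). Let $R$ be a positive closed $(j,j)$-current with $j<s$. Write $\omega^{k-j}-\Theta_j=dd^c\gamma$ with $\gamma\ge0$ smooth. For small $\varepsilon$,
$$\langle R,g^\varepsilon\omega^{k-j}\rangle=\langle R,g^\varepsilon\Theta_j\rangle+\langle R,dd^cg^\varepsilon\wedge\gamma\rangle\ge-\|R\|\sup_W|g|-\langle R,\omega\wedge\gamma\rangle.$$
Since $\limsup g^\varepsilon\le g$, Fatou's lemma shows that $gR$ has finite mass. So the usual formula $T_+^{j+1}=\omega\wedge T_+^j+dd^c(gT_+^j)$ defines positive closed currents $T_+^p$ of mass $1$ for $p\le s$. By (5), and (BT) on $W$, they have no mass on algebraic sets.

**Pull-backs.** Let $S$ be a positive closed $(p,p)$-current and $h$ a birational map. Choose an algebraic set $H$ off which $h$ is a biholomorphism onto the complement of an algebraic set. Let $h^*S$ be the pull-back of $S$ to $\mathbb P^k\setminus H$, extended by zero.

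Its mass is at most $\liminf\|h^*S^\varepsilon\|$. This is finite, because $\|h^*S^\varepsilon\|$ is the integral of $\omega^{k-p}\otimes S^\varepsilon$ over the graph of $h$ and depends only on the class of $S$. So $h^*S$ is closed by (SE). Put
$$L_nS=d^{-pn}(f^n)^*S.$$
Products of currents are defined locally and $T_+^p$ has no mass on algebraic sets, so $L_nT_+^p=T_+^p$.

In [DS05] a particular $H$ is used, and the pull-back is called well defined when $\|L_nS\|=\|S\|$. For the currents we consider, Proposition 3 proves this equality and shows that $H$ is irrelevant.

**PC currents** [DS05]. Consider negative $(k-p,k-p)$-currents $\Phi$ that are locally bounded forms on $V$ and satisfy $dd^c\Phi=\Omega^+-\Omega^-$, with $\Omega^\pm$ positive, closed and supported in $W$. Their differences form the space $\mathrm{DSH}^{k-p}(V)$. A sequence converges in this space if it converges weakly and has decompositions of this kind in which:

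- all masses are bounded;
- the negative currents are locally uniformly bounded on $V$;
- the $\Omega^\pm$ are supported in a fixed compact subset of $W$.

A positive closed $(p,p)$-current belongs to $\mathrm{PC}_p(V)$ if its action on the smooth elements of $\mathrm{DSH}^{k-p}(V)$ extends continuously to that space. Smooth positive closed forms clearly do.

We need only one consequence of this definition. Call a positive closed $(p,p)$-current $T$ **tame** if there is a constant $C$ such that
$$E(T,\Omega)\le C\|\Omega\|\quad\text{for all smooth positive closed }\Omega\text{ supported in }U.$$

**Lemma 2.** *The current $T_+^p$ and all currents in $\mathrm{PC}_p(V)$ are tame.*

*Proof.* We have $T_+^p=\omega^p+dd^c(gR)$, where $R=\sum_{j<p}T_+^j\wedge\omega^{p-1-j}$ has mass $p$. By (4), (1) and $g\le0$,
$$E(T_+^p,\Omega)=\|G\Omega\|+\big\langle gR,\|\Omega\|\omega^{k-p+1}-\Omega\big\rangle\le\big(C+p\sup_W|g|\big)\|\Omega\|.$$

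Suppose that $T\in\mathrm{PC}_p(V)$ is not tame. Then there are smooth positive closed forms $\Omega_j$ supported in $U$ with $E(T,\Omega_j)=1$ and $\|\Omega_j\|\to0$. Choose a smooth $\gamma\ge0$ with $dd^c\gamma=\Theta_{p-1}-\omega^{k-p+1}$, and put
$$\Phi_j=-G\Omega_j-\|\Omega_j\|\gamma.$$
These forms are smooth and negative, and $dd^c\Phi_j=\Omega_j-\|\Omega_j\|\Theta_{p-1}$ by (4). Their masses tend to $0$ by (1). They are uniformly bounded on $V$, since $G$ is smooth near $\overline V\times\overline U$. Thus $\Phi_j\to0$ in $\mathrm{DSH}^{k-p}(V)$. But $\langle T,\Phi_j\rangle\le-1$, a contradiction. ∎

## 4. Convergence and extremality

**Proposition 3.** *Let $T$ be a tame $(p,p)$-current, $1\le p\le s$. There is a constant $C$ such that*
$$\big|\big\langle L_nS-\|S\|T_+^p,\ \varphi\,\Omega\big\rangle\big|\le C\,a\,\|\Omega\|\,d^{-n}\tag{7}$$
*for all $n\ge1$, all closed $S$ with $0\le S\le T$, all smooth functions $\varphi$ with $dd^c\varphi\ge-a\omega$ ($a\ge0$), and all smooth positive closed $(k-p,k-p)$-forms $\Omega$ supported in $W$.*

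*Moreover, $L_nS$ has mass $\|S\|$, has no mass on algebraic sets, and does not depend on the set $H$ used to define it.*

*Proof.* Fix $n$ and $H$, and assume first that $\varphi\ge0$. Write $H=\{P=0\}$, where $P$ is a tuple of homogeneous polynomials of a common degree $r$ with $|P(z)|\le|z|^r$. Then $u=r^{-1}\log|P(z)|-\log|z|$ is $\omega$-psh and nonpositive. For $t>0$ put
$$\varphi_t=\max(\varphi+tu,\,0),\qquad b=a+t.$$
The function $\varphi_t$ is continuous and vanishes near $H$. It is a maximum of two $b\omega$-psh functions, so $dd^c\varphi_t\ge-b\omega$. As $t\downarrow0$, it increases to $\varphi$ off $H$.

Since $f^n$ is a biholomorphism near the support of $\varphi_t$, the form
$$\Psi=d^{-pn}f^n_*(\varphi_t\Omega)$$
is continuous on $\mathbb P^k$. We have $dd^c\Psi=\Omega_1-\Omega_2$, where
$$\Omega_1=d^{-pn}f^n_*\big((dd^c\varphi_t+b\omega)\wedge\Omega\big),\qquad\Omega_2=d^{-pn}f^n_*(b\omega\wedge\Omega).$$
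By (6) with $j=p-1$, these are positive closed currents supported in $U$, each of mass $b\|\Omega\|d^{-n}$.

Let $Z=S-\|S\|T_+^p$. Then $M(Z)=0$, and $\pm Z\le T'$ for the tame current $T'=T+\|T\|T_+^p$. By (3), for small $\varepsilon$,
$$|\langle Z,\Psi^\varepsilon\rangle|=|E(Z,\Omega_1^\varepsilon-\Omega_2^\varepsilon)|\le E(T',\Omega_1^\varepsilon+\Omega_2^\varepsilon)\le C\,b\,\|\Omega\|\,d^{-n}.$$
As $\varepsilon\to0$, the forms $\Psi^\varepsilon$ tend to $\Psi$ uniformly. So the same bound holds for $\langle Z,\Psi\rangle$. A change of variables off $H$ gives
$$\langle Z,\Psi\rangle=\big\langle L_nS-\|S\|T_+^p,\ \varphi_t\Omega\big\rangle.$$
Neither $L_nS$ nor $T_+^p$ has mass on $H$, so letting $t\downarrow0$ proves (7) for $\varphi\ge0$.

For $\varphi=1$ we may take $a=0$, so the left side of (7) vanishes. We can therefore add constants to $\varphi$, which proves (7) in general.

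Taking $\varphi=1$ and $\Omega=\Theta_p$ gives $\|L_nS\|=\|S\|$ by (5), for every choice of $H$. Thus enlarging $H$ removes no mass, which proves the remaining assertions. ∎

In particular $L_nS=L_N(L_{n-N}S)$ for $n>N$, because the two sides agree off an algebraic set and have no mass on it.

**Corollary 4.** *Let $T$ be tame, and let $S_n$ be closed currents of mass $c$ with $0\le S_n\le T$. Then $L_nS_n\to c\,T_+^p$ in $U_\infty$.*

*Proof.* Every real test form supported in $U$ is a linear combination of forms $\varphi\Omega$ allowed in (7). Indeed, by a partition of unity it is a sum of terms $\varphi\,dd^c\beta$, where $dd^c\beta$ has constant coefficients in a coordinate ball inside $U$ and $\varphi$ is supported in that ball. After cutting $\beta$ off away from $\operatorname{supp}\varphi$, we may assume that $\beta$ is globally defined and supported in $U$. Since $\Theta_p$ is strictly positive on $\overline U$, for large $C$ the form $dd^c\beta$ is the difference of the positive closed forms $dd^c\beta+C\Theta_p$ and $C\Theta_p$.

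So (7) gives $L_{n-N}S_n\to cT_+^p$ in $U$ for every fixed $N\ge0$. Let $H_N$ be an algebraic set off which $f^N$ is a biholomorphism onto its image. Pulling back by $f^N$, we get $L_nS_n\to cT_+^p$ on the open set $\{x\notin H_N:f^N(x)\in U\}$. These open sets cover $U_\infty\setminus\bigcup_NH_N$.

It remains to show that a limit value $R$ of $(L_nS_n)$ has no mass on any $H_N$. By (7) with $\Omega=\Theta_p$, the measures $R\wedge\Theta_p$ and $cT_+^p\wedge\Theta_p$ are equal. Hence (5) gives $\|\mathbf 1_{H_N}R\|=c\|\mathbf 1_{H_N}T_+^p\|=0$. ∎

**Proof of part 1.** The current $T$ is tame by Lemma 2. Apply Corollary 4 with $S_n=T$. ∎

**Proof of part 2.** Put $S_n=d^{pn}(f^{-n})^*S$, a positive closed current. Off an algebraic set we have $S_n\le T_+^p$ and $L_nS_n=S$. None of these currents has mass on algebraic sets, so both relations hold on $\mathbb P^k$. Since $T_+^p$ is tame, Proposition 3 gives $\|S_n\|=\|S\|$. By Corollary 4, the constant sequence $S=L_nS_n$ converges to $\|S\|T_+^p$ in $U_\infty$. ∎

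## 5. Mixing

We now prove part 3. Put $A=T_+^s$, $B=T_-^{k-s}$ and $O=U^+\cap U^-$.

**Supports.** The currents $L_n\Theta^-$ are supported in the compact set $f^{-1}(\mathbb P^k\setminus V^-)\subset U^-$. By part 1 they converge to $A$ in $U_\infty^+$. The complement of $U_\infty^+$ lies in $V^+\subset U^-$. Hence $\operatorname{supp}A\subset U^-$, and symmetrically $\operatorname{supp}B\subset U^+$.

The currents $A$ and $B$ have no mass on algebraic sets. So their invariance and a change of variables give, for smooth functions $\varphi,\psi$,
$$f^{-m}_*(\varphi A)=d^{sm}(\varphi\circ f^m)A,\qquad f^n_*(\psi B)=\delta^{(k-s)n}(\psi\circ f^{-n})B.\tag{8}$$
Taking $\psi=1$ and comparing masses with (6) shows that $d^s=\delta^{k-s}$.

**The measure.** Both $T_+$ and $T_-$ have continuous potentials on $O$. By (BT), $\mu=A\wedge B$ is a positive measure on $O$ with no mass on algebraic sets. It is supported in the compact set $J=\operatorname{supp}A\cap\operatorname{supp}B\subset O$.

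Also by (BT), $\mu=\lim_{\eta\to0}A\wedge B^\eta$. So $\mu$ has mass $1$ and agrees with the product defined in [DS05]. Off an algebraic set, $f$ is a biholomorphism with $f^*T_+=d\,T_+$ and $f^*T_-=\delta^{-1}T_-$. There it preserves $J$ and satisfies $f^*\mu=d^s\delta^{s-k}\mu=\mu$. Hence $\mu$ is invariant.

**Correlations.** Let $\varphi,\psi$ be smooth real functions of $C^2$ norm at most $1$, and let $m,n\ge1$. The constants below do not depend on these choices. Put
$$X=(\varphi\circ f^m)A,\qquad Y=(\psi\circ f^{-n})B,$$
$$A'=d^{-sm}f^{-m}_*(\omega\wedge A),\qquad B'=d^{-sn}f^n_*(\omega\wedge B).$$
By (6) for $f^{-1}$ and $f$, the positive closed currents $A'$ and $B'$ are supported in $U^-$ and $U^+$ respectively. Their masses are $\delta^{-m}$ and $d^{-n}$.

On $\mathbb P^k\times\mathbb P^k$ we have
$$\pm dd^c(\varphi\otimes\psi)\le C(\omega\otimes1+1\otimes\omega).$$
Wedge this with $A\otimes B$ and push it forward by $f^{-m}\times f^n$, which is holomorphic near the support of $A\otimes B$. By (8),
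$$\pm dd^c(X\otimes Y)\le C\,(A'\otimes B+A\otimes B').$$
Now regularize each factor and apply (2). The current $A$ is tame for $f$ and $B$ is tame for $f^{-1}$. With (1), this gives for small $\varepsilon,\eta$
$$|\langle X^\varepsilon,Y^\eta\rangle-M(X)M(Y)|\le C\,E\big(B^\eta,(A')^\varepsilon\big)+C\,E\big(A^\varepsilon,(B')^\eta\big)\le C'(\delta^{-m}+d^{-n}).$$

As $\varepsilon\to0$, the pairing $\langle X^\varepsilon,Y^\eta\rangle$ tends to $\int(\varphi\circ f^m)\,A\wedge Y^\eta$. For small $\eta$, this integral is carried by a fixed compact neighbourhood of $J$ in $O$. The functions $\varphi\circ f^m$ and $\psi\circ f^{-n}$ are continuous on $O$. So on that neighbourhood, uniform continuity gives
$$\pm\big(Y^\eta-(\psi\circ f^{-n})B^\eta\big)\le o(1)\,B^\eta\qquad(\eta\to0).$$
Since $A\wedge B^\eta\to\mu$, the integral tends to $\int(\varphi\circ f^m)(\psi\circ f^{-n})\,d\mu$. By invariance of $\mu$ we obtain
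$$\Big|\int(\varphi\circ f^{m+n})\,\psi\,d\mu-M(X)M(Y)\Big|\le C'(\delta^{-m}+d^{-n}).\tag{9}$$

Taking $\psi=1$ in (9) shows that $M(X)$ equals $\int\varphi\,d\mu$ up to the same error. Taking $\varphi=1$ does the same for $M(Y)$ and $\int\psi\,d\mu$. All four numbers are bounded by $1$. For large $N$ choose $n=\lfloor sN/k\rfloor$ and $m=N-n$. Since $\delta^{k-s}=d^s$, rescaling gives, for all smooth $\varphi,\psi$,
$$\Big|\int(\varphi\circ f^N)\,\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le C''\,\|\varphi\|_{C^2}\|\psi\|_{C^2}\,d^{-sN/k}.$$
Smooth functions are dense in $L^2(\mu)$, so $\mu$ is mixing. This completes the proof of the theorem. ∎
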